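\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\usepackage{hyperref}

\title[Growth of eigenvalue multiplicities]{Growth of eigenvalue multiplicities for convex domains, convex potentials, and positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $k$th Dirichlet eigenvalue of any convex domain in $\R^n$ has multiplicity at most $C(n)k^{1-1/n}$. For $n\ge 3$ the same bound holds for all Schr\"odinger operators with confining convex potentials, where it is optimal. In contrast, on closed manifolds of positive Ricci curvature and large dimension the optimal growth in $k$ is shown to be linear.
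\end{abstract}

\maketitle

\section{Statements and discussion}
\label{results}

\subsection{Notation and preliminaries}
Let $\Omega\subset\R^n$ be a bounded domain, and let
$$
\nu_0(\Omega)<\nu_1(\Omega)\le\nu_2(\Omega)\le\ldots
$$
be the spectrum of its Dirichlet Laplacian. We write $m_k(\Omega)$ for the multiplicity of $\nu_k(\Omega)$. For a closed Riemannian manifold $(M,g)$ the Laplace eigenvalues $\lambda_k(g)$ are also numbered from zero, and their multiplicities are denoted by $m_k(g)$. If $\partial\Omega$ is smooth, the remainder estimate in Weyl's law~\cite{Ho,Se} gives
\begin{equation}
\label{weyl}
m_k(\Omega)\le C(\Omega)\,k^{1-1/n}\qquad\text{for any}\quad k\ge 1.
\end{equation}
The same is true on closed manifolds, and on the round sphere the exponent cannot be lowered. We call a multiplicity bound {\it universal} for a class of domains, potentials or metrics if it involves nothing but $n$ and $k$.

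This paper has two aims. The first is to show that for convex domains, and more generally for convex potentials, inequality~\eqref{weyl} is universal. The second is to show that for manifolds of positive Ricci curvature it is not, and to find the correct order of growth there. Both questions originate in the work of Hassannezhad, Kokarev and Polterovich~\cite{HKP}. The rest of this section contains the statements and some problems that remain open. In Section~\ref{heat} we study heat kernels of convex potentials. The upper and lower multiplicity bounds are proved in Sections~\ref{upper} and~\ref{lower}.

\subsection{Upper multiplicity bounds: convex domains and convex potentials}
In~\cite[Open Problem~3]{HKP} it is asked whether Dirichlet multiplicities of domains in $\R^n$, $n\ge 3$, admit a universal bound, and convex domains are singled out as a case of interest. In the setting of closed manifolds, \cite[Open Problem~2]{HKP} asks whether a bound that is linear in $k$ can be improved to $k^{1-1/n}$. For convex domains Funano~\cite{Fu} obtained $m_k\le C(n)k$ when the ratio $\nu_k/\nu_0$ is large. Chen, Long and Zhang~\cite{CLZ1} then proved that
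$$
m_k(\Omega)\le (n-1)k+1
$$
for every convex domain, and that for $n\ge 3$ no universal bound holds for star-shaped domains. For arbitrary planar domains the same authors~\cite{CLZ2}, improving on Nadirashvili~\cite{Na}, showed that the largest value of $m_k$ is $k+1$ when $k\ge 2$. To our knowledge, no sublinear universal bound has been available for convex domains in any dimension $n\ge 2$.

\begin{theorem}
\label{t:domain}
For every $n\ge 2$ there is a constant $C_1$, depending only on $n$, such that every bounded convex domain $\Omega\subset\R^n$ satisfies
$$
m_k(\Omega)\le C_1k^{1-1/n}\qquad\text{for any}\quad k\ge 1.
$$
\end{theorem}

This is not a statement about Weyl asymptotics. On a thin convex domain an arbitrarily long initial part of the spectrum lies in the interval $[\nu_0,(1+\varepsilon)\nu_0]$, where Weyl's law says nothing. That part is governed by a Schr\"odinger operator with a convex potential in fewer variables, see Jerison~\cite{Je} for the planar case. It is therefore natural to treat all such operators at once.

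By a {\it convex potential} we mean a lower semicontinuous convex function $V:\R^n\to\R\cup\{+\infty\}$ that tends to $+\infty$ at infinity, and such that the interior $\Omega$ of $\{V<+\infty\}$ is non-empty. The operator $H=-\Delta+V$ in $L^2(\Omega)$ is defined by the form $\int(\abs{\nabla u}^2+Vu^2)$ on those $u\in H^1(\R^n)$ for which it is finite. Its spectrum $\nu_0<\nu_1\le\ldots$ is discrete, and we denote the multiplicities by $m_k(V)$. The Dirichlet problem on a convex domain corresponds to $V=0$ on $\bar\Omega$ and $V=+\infty$ elsewhere. The following is our main result.

\begin{theorem}
\label{t:potential}
For every $n\ge 3$ there is a constant $C_2$, depending only on $n$, such that every convex potential $V$ on $\R^n$ satisfies
$$
m_k(V)\le C_2k^{1-1/n}\qquad\text{for any}\quad k\ge 1.
$$
\end{theorem}

The $j$th level of the harmonic oscillator $V=\abs{x}^2$ has multiplicity $\binom{j+n-1}{n-1}$, so in this case $m_k\ge c(n)k^{1-1/n}$ for all $k$. Thus, at every index, the harmonic oscillator is the most degenerate convex potential up to a dimensional factor.

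Theorem~\ref{t:potential} contains Theorem~\ref{t:domain} for $n\ge 3$. In the plane we use a different argument, which gives a bound in terms of the width.

\begin{theorem}
\label{t:plane}
There is an absolute constant $C_3$ such that every bounded convex domain $\Omega\subset\R^2$ of minimal width $w$ satisfies $m_k(\Omega)\le C_3\,w\sqrt{\nu_k(\Omega)}$ for any $k\ge 0$.
\end{theorem}

Such a domain contains a disc of radius $w/3$, and domain monotonicity gives $w^2\nu_k\le C(k+1)$. This proves Theorem~\ref{t:domain} for $n=2$.

Let us outline the proof of Theorem~\ref{t:potential}. We consider the heat kernel at time $(\nu_k-\nu_0)^{-1}$, normalised to be $1$. It is log-concave by the theorems of Pr\'ekopa~\cite{Pr} and Brascamp and Lieb~\cite{BL}, so it is concentrated on an ellipsoid. If $\delta_a$ are the semi-axes, we show that $\prod\max\{\delta_a,1\}\le Ck$. The key step, Proposition~\ref{p:off}, uses the invariance of Brownian loops under time shifts. It implies that the quotient of the heat kernel by the free one varies at the rate $1/\delta_a$ along the $a$th axis, however large the gradient of $V$ is. This bounds the flux of an eigenfunction through coordinate hyperplanes, in the spirit of the virial identities of Rellich~\cite{Re}, Lin and Strauss~\cite{LS}, and Planchon and Vega~\cite{PV}. An anisotropic dyadic decomposition combines the $n$ flux bounds into a bound for the dimension of the eigenspace.

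\subsection{Lower multiplicity bounds: positive Ricci curvature}
Closed manifolds of non-negative Ricci curvature satisfy the universal bound $m_k(g)\le C(n)k^n$, see~\cite[Section~1.4]{HKP}. The same tools give $m_k(g)\le C(n)k$. Indeed, by Cheng's comparison theorem~\cite{Ch} there are at most $k$ disjoint balls of radius $C\lambda_k^{-1/2}$, and by volume doubling and the covering bound of~\cite[Section~3.1]{HKP} there are then at most $Ck$ eigenvalues below $2\lambda_k$. One might expect the sphere to be extremal here, as the oscillator is in Theorem~\ref{t:potential}. In fact the linear bound is optimal.

\begin{theorem}
\label{t:ricci}
For every $n\ge 69$ there are a constant $c(n)>0$, metrics $g_i$ of positive Ricci curvature on $S^2\times S^{n-2}$, and indices $k_i\to\infty$ such that
$$
m_{k_i}(g_i)\ge c(n)\,k_i.
$$
\end{theorem}

In particular, the inequality proposed in~\cite[Open Problem~2]{HKP} cannot hold without its injectivity radius term. The metrics are explicit warped products of the kind used by Wei~\cite{We}, Pan and Wei~\cite{PW}, and Pan~\cite{Pa}. Dai, Honda, Pan and Wei~\cite{DHPW} found that the singular set of a limit of such metrics can dominate the eigenvalue count. We arrange that a fixed proportion of these eigenvalues falls into a single Landau level.

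\subsection{Related open problems}
Applying Theorem~\ref{t:potential} to $V(x_1,x_2)+\Lambda x_3^2$ with large $\Lambda$, we get $m_k(V)\le Ck^{2/3}$ for convex potentials in the plane. We do not know whether this exponent is sharp.
\begin{open}
Does Theorem~\ref{t:potential} hold for $n=2$?
\end{open}
The exponent $1-1/n$ is optimal for potentials, but we do not claim this for the smaller class of domains. Balls show that there it cannot be less than $1-2/n$.
\begin{open}
What is the optimal exponent in Theorem~\ref{t:domain}?
\end{open}
The dimension $69$ in Theorem~\ref{t:ricci} was chosen to keep the computations short.
\begin{open}
What is the least dimension in which Theorem~\ref{t:ricci} holds? Is the bound $m_k(g)\le C(n)k^{1-1/n}$ true under non-negative sectional curvature?
\end{open}

\section{Heat kernels of convex potentials}
\label{heat}

From now on $c$ and $C$ denote positive constants that depend only on $n$, and $X\asymp Y$ means $cY\le X\le CY$. In this section $V$ is a convex potential with $\nu_0=0$, and $(\psi_j)$ is an orthonormal basis of real eigenfunctions, extended by zero to $\R^n$.

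\subsection{The Feynman--Kac formula}
There are smooth finite convex potentials $V_i$ that increase pointwise to $V$: mollify the functions $\inf_y(V(y)+i\abs{x-y})$ and subtract small constants. By monotone convergence of forms~\cite{Si}, their semigroups and eigenvalues converge to those of $H$. Hence the Feynman--Kac formula holds for $V$, and $e^{-tH}$ has the kernel
$$
p_t(x,y)=\Gamma_t(x-y)G_t(x,y),\qquad
G_t(x,y)=\mathbb E\exp\Big(-\int_0^tV\big(b_s+x+\tfrac st(y-x)\big)ds\Big).
$$
Here $\Gamma_t(z)=(4\pi t)^{-n/2}e^{-\abs z^2/4t}$, and $b$ is the corresponding Brownian bridge from $0$ to $0$. The semigroup identity holds pointwise. Integration of a log-concave function in some of its variables, against Lebesgue or Gaussian measure, preserves log-concavity~\cite{Pr,Bo,BL}. So $G_t$ and $p_t$ are log-concave on $\R^{2n}$. We set
$$
\rho_t(x)=p_t(x,x)=\sum_je^{-t\nu_j}\psi_j(x)^2,\qquad Z(t)=\int\rho_t=\sum_je^{-t\nu_j}.
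$$
The symmetry and log-concavity of $G_t$, and the Cauchy--Schwarz inequality, give
\begin{equation}
\label{diag}
G_t(x,y)\le G_t\big(\tfrac{x+y}2,\tfrac{x+y}2\big),\qquad p_t(x,y)^2\le\rho_t(x)\rho_t(y).
\end{equation}

\subsection{Heat kernel estimates: the diagonal}

\begin{lemma}
\label{l:local}
For any open set $B$ of diameter $d$ we have $\int_B\rho_t\le e^{d^2/t}$.
\end{lemma}
\begin{proof}
By the approximation above we may assume that $V$ is smooth and finite. The positive ground state $\psi_0$ is log-concave~\cite{BL}. Thus $P_s=\psi_0^{-1}e^{-sH}\psi_0$ is the diffusion semigroup of the log-concave measure $\mu=\psi_0^2dx$. Such semigroups satisfy Wang's Harnack inequality~\cite{Wa}
$$
(P_sf(x))^2\le e^{\abs{x-y}^2/2s}P_s(f^2)(y).
$$
Take $s=t/2$ and $x\in B$, integrate over $y\in B$ against $\mu$, and maximise over unit vectors $f\in L^2(\mu)$. This gives $\mu(B)\rho_t(x)\le e^{d^2/t}\psi_0(x)^2$. Now integrate over $x\in B$.
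\end{proof}

\begin{lemma}
\label{l:doubling}
We have $Z(t)\le CZ(2t)$ for all $t>0$. If $\nu_k=1$, then $Z(1)\le Ck$.
\end{lemma}
\begin{proof}
By scaling it suffices to prove the first claim for $t=1$. Put $f_t(y)=\int e^{-\abs{y-z}^2}\rho_t(z)dz$. This function is log-concave, and $\int f_t=\pi^{n/2}Z(t)$. By the Schur test and~\eqref{diag},
\begin{equation}
\label{schur}
1=\norm{e^{-H}}\le\sup_x\int p_1(x,y)dy\le 2^n\sup f_1.
\end{equation}
Choose $y_0$ with $f_1(y_0)\ge c$. Integrating the inequality $f_1(\frac23y_0+\frac13y)^3\ge f_1(y_0)^2f_1(y)$, we get $\int f_1\le C\int f_1^3$. On the other hand, H\"older's inequality and Lemma~\ref{l:local} give $f_1^3\le f_{1/2}^2f_2\le Cf_2$. The first claim follows.

If $\nu_k=1$, then $Z(t)\le k+e^{-t/2}Z(t/2)\le k+Ce^{-t/2}Z(t)$. So $Z(t)\le 2k$ for some $t=t(n)$, and the first claim gives $Z(1)\le Ck$.
\end{proof}

We drop the subscript $t$ when $t=1$, and set $A=\sup\rho$. By John's theorem, after a rigid motion there are numbers $\delta_1\ge\ldots\ge\delta_n>0$ such that
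$$
\{\abs x_\delta<1\}\subset\{\rho\ge A/e\}\subset\{\abs x_\delta\le n\},\qquad\text{where}\quad\abs x_\delta^2=\sum_ax_a^2/\delta_a^2.
$$
Log-concavity along rays from a point where $\rho\ge Ae^{-1/2}$ gives $\rho(x)\le CAe^{-c\abs x_\delta}$. We use the notation
$$
\ell_a=\min\{\delta_a,1\},\qquad D_a=\max\{\delta_a,1\},\qquad \ell=\prod_a\ell_a,\qquad D=\prod_aD_a,
$$
so that $\prod\delta_a=\ell D$. Lemma~\ref{l:local}, applied to the ellipsoid with semi-axes $\ell_a$, gives $A\ell\le C$. Inequality~\eqref{schur} and the decay of $\rho$ give $A\ell\ge c$. Therefore
\begin{equation}
\label{size}
A\asymp\ell^{-1},\qquad Z(1/2)\asymp Z(1)\asymp Z(2)\asymp D.
\end{equation}
Taking the geometric mean of the two bounds for $p$ that follow from~\eqref{diag}, we obtain
\begin{equation}
\label{decay}
p(x,y)\le C\ell^{-1}\exp\Big(-c\abs x_\delta-c\sum_a\abs{x_a-y_a}/\ell_a\Big).
\end{equation}
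Here the decay in $x_a-y_a$ comes from the Gaussian factor if $\ell_a=1$, and from $\rho(x)\rho(y)$ if $\ell_a=\delta_a$.

\subsection{Heat kernel estimates: off the diagonal}
For $z=(x,y)\in\R^{2n}$ we write $\abs z_\delta^2=\abs x_\delta^2+\abs y_\delta^2$. By~\eqref{diag} we have $\sup G=(4\pi)^{n/2}A$. The next proposition says that $G$ remains comparable to its supremum even at distances where $p$ is extremely small.

\begin{prop}
\label{p:off}
There is a point $z_0=(x_0,x_0)$ such that $G(z)\ge c\sup G$ whenever $\abs{z-z_0}_\delta\le c$.
\end{prop}
\begin{proof}
Let $\mathcal L$ be the Brownian measure on loops $\omega:\R/2\mathbb Z\to\R^n$. That is, $\omega_s=x+b_s$, where $b$ is a bridge of duration $2$ and $x$ is distributed according to $\Gamma_2(0)dx$. Its finite-dimensional densities are cyclic products of the kernels $\Gamma_s$, so it is invariant under time shifts. Let $E=\{\abs x_\delta\le R\}$, where $R$ is chosen below. For a bounded measurable function $h:[0,2]\to\R^n$ put
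$$
\Phi(h)=\int\one_E(\omega_0)\one_E(\omega_1)\exp\Big(-\int_0^2V(\omega_s+h(s))ds\Big)d\mathcal L(\omega).
$$
The functional $\Phi$ is log-concave. By Fatou's lemma it is upper semicontinuous under uniform convergence.

Fix $v$ with $\abs v_\delta<1/2$, and let $h_\sigma=v\one_{[\sigma,\sigma+1)}$ for $0<\sigma<1$. We first show that $\Phi(h_\sigma)\ge cD$. Without the two indicator functions, the integral defining $\Phi(h_\sigma)$ equals
$$
I=\iint p(x,y)\,p(x+v,y+v)\,dxdy,
$$
as one sees by conditioning on $\omega_\sigma$ and $\omega_{\sigma+1}$. Since $p$ is log-concave and $p\le A$,
$$
p(z/2)\,p(z/2+(v,v))\ge p(z)\sqrt{\rho(0)\rho(2v)}\ge e^{-1}p(z)^2.
$$
Hence $I\ge cZ(2)\ge cD$. By the Cauchy--Schwarz inequality, the loops with $\omega_0\notin E$ contribute to $I$ at most $Z(2)^{1/2}\norm{e^{-(1-\sigma)H}\one_{E^c}e^{-\sigma H}}_{HS}$. The square of this Hilbert--Schmidt norm is
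$$
\sum_{i,j}e^{-2(1-\sigma)\nu_i-2\sigma\nu_j}\langle\one_{E^c}\psi_i,\psi_j\rangle^2\le\int_{E^c}\rho_2\le\int_{E^c}\rho\le Ce^{-cR}D,
$$
where the first inequality uses the convexity of the exponential. If $\omega_1\notin E$, then $\abs{\omega_1+v}_\delta>R-1$, and the same estimate applies on the other half of the loop. We can thus fix $R=R(n)$ so that $\Phi(h_\sigma)\ge I/2\ge cD$ for all $\sigma$.

The average of $h_\sigma$ over $\sigma\in(0,1)$ is $\bar h(s)=v\min\{s,2-s\}$, and it is a uniform limit of finite averages. Consequently $\Phi(\bar h)\ge cD$. Adding $\bar h$ to a loop with $\omega_0=x$ and $\omega_1=y$ turns its two halves into bridges between $x$ and $y+v$. So
$$
\int_E\int_E\Gamma(x-y)^2G(x,y+v)^2dxdy=\Phi(\bar h)\ge cD.
$$
We integrate this over the set $\{\abs v_\delta<1/2\}$, whose volume is $c\ell D$. The integral of $\Gamma(u+v)^2$ over the same set is at most $C\ell$ for every $u$. With $E'=\{\abs x_\delta\le R+1\}$ we conclude that
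$$
\int_{E'\times E'}G^2\ge cD^2\ge cA^2\,\abs{E'\times E'}.
$$
Since $G\le CA$, a convex set $\{G\ge cA\}$ fills a fixed proportion of $E'\times E'$. It therefore contains a $\abs\cdot_\delta$-ball of radius $c$. As the set is also symmetric under $(x,y)\mapsto(y,x)$, this ball can be centred on the diagonal.
\end{proof}

\begin{cor}
\label{c:osc}
For every $\varepsilon>0$ there is a function $O_\varepsilon\ge 0$ on $\R^{2n}$ such that
$$
\iint e^{-\abs{x-y}^2/8}O_\varepsilon(x,y)\,dxdy\le C\varepsilon\,\ell D,
$$
and $\abs{G(z)-G(z')}\le O_\varepsilon(z)+O_\varepsilon(z')$ whenever $\abs{z-z'}_\delta\le\varepsilon$.
\end{cor}
\begin{proof}
Write the conclusion of Proposition~\ref{p:off} as $G\ge\theta\sup G$ on $\{\abs{z-z_0}_\delta\le r\}$, and put $\eta=\varepsilon/r$. By~\eqref{size} and~\eqref{decay},
$$
I_0:=\iint e^{-\abs{x-y}^2/8}G\le CA^{1/2}\iint p^{1/2}\le C\ell D.
$$
If $\eta>1/2$, take $O_\varepsilon=G$. Otherwise let $z^*=z_0+(1-\eta)(z-z_0)$. When $\abs{z-z'}_\delta\le\varepsilon$, we have $z^*=(1-\eta)z'+\eta z''$ with $\abs{z''-z_0}_\delta\le r$. So $G(z^*)\ge\theta^\eta G(z')$ by log-concavity. Hence $O_\varepsilon(z)=\theta^{-\eta}G(z^*)-G(z)$ is non-negative and is at least $G(z')-G(z)$. The map $z\mapsto z^*$ decreases $\abs{x-y}$, because $z_0$ lies on the diagonal. Changing variables, we bound the weighted integral of $O_\varepsilon$ by $(\theta^{-\eta}(1-\eta)^{-2n}-1)I_0\le C\eta I_0$.
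\end{proof}

\section{Upper multiplicity bounds}
\label{upper}

In Sections~\ref{s:flux}--\ref{s:three} we fix $k\ge 1$, and shift and rescale $V$ so that $\nu_0=0$ and $\nu_k=1$. Let $W$ be the real eigenspace of $\nu_k$, and $m=\dim W$. We represent each $\psi\in W$ by the function that satisfies
\begin{equation}
\label{eigen}
\psi(x)=e\int p(x,y)\psi(y)dy\qquad\text{for all }x\in\R^n.
\end{equation}
By~\eqref{decay} it is bounded and decays exponentially. Lemma~\ref{l:doubling} and~\eqref{size} give $D\le Ck$. So for Theorem~\ref{t:potential} it suffices to prove that $m\le CD^{1-1/n}$.

Fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le 1$ and $\chi=1$ on $[-1,1]$, and put $\phi(\xi)=\chi(\xi)-\chi(2\xi)$. Let $K\ge 1$ be a constant that will be chosen in terms of $n$.

\subsection{Proof of Theorem~\ref{t:potential}: flux through hyperplanes}
\label{s:flux}

\begin{lemma}
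\label{l:flux}
Suppose that $\delta_a\ge 1$ and $0<q\le K$, and let $\Pi_{a,q}$ be the Fourier multiplier with symbol $\phi(\xi_a/q)$. There is a function $w\ge 0$ on $\R^n$ such that
$$
\int w\le\frac{C\ell D}{q^2D_a}\qquad\text{and}\qquad\sup_t\int_{x_a=t}\abs{\Pi_{a,q}\psi}^2\le\int w\psi^2\quad\text{for all }\psi\in W.
$$
\end{lemma}
\begin{proof}
Write points of $\R^n$ as $(t,x')$, where $t=x_a$, and factor $\Gamma(t,x')=\gamma(t)\Gamma'(x')$. The Fourier transform of $\gamma$ is $e^{-\xi^2}$. Let $\psi^\sharp$ be the convolution of $\psi$ with $\gamma$ in the variable $t$, and put
$$
\mathcal E(t,t')=\int\big(\psi(t,x')\psi^\sharp(t',x')-\psi^\sharp(t,x')\psi(t',x')\big)dx'.
$$
Substitute~\eqref{eigen} for the factor $\psi$ in each of the two terms. Using the symmetry of $G$, we find that
\begin{multline}
\label{wronskian}
\mathcal E(t,t')=e\int\gamma(t-s)\gamma(t'-s')\Gamma'(x'-y')\\
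\times\big(G(z)-G(z')\big)\psi(s,y')\psi(s',x')\,dsds'dx'dy',
\end{multline}
where $z=((t,x'),(s,y'))$ and $z'=((s',x'),(t',y'))$.

Next we recover the integrals over hyperplanes from $\mathcal E$. Let $\hat\psi$ be the Fourier transform in $t$, and $B(\xi,\eta)=\int\hat\psi(\xi,x')\overline{\hat\psi(\eta,x')}dx'$. Then
$$
\tilde{\mathcal E}(\xi,\eta):=\iint\mathcal E(t,t')e^{-i\xi t+i\eta t'}dtdt'=(e^{-\eta^2}-e^{-\xi^2})B(\xi,\eta).
$$
Let $\phi_+=\phi\one_{(0,\infty)}$, and define $u$ by $\hat u=\phi_+(\xi/q)\hat\psi$. Then $\Pi_{a,q}\psi=2\,\mathrm{Re}\,u$. The integrable function $N(r)=\int\abs{u(r,x')}^2dx'$ has derivative
$$
N'(r)=\frac1{4\pi^2}\iint e^{i(\xi-\eta)r}\mu(\xi,\eta)\tilde{\mathcal E}(\xi,\eta)\,d\xi d\eta,
$$
where
$$
\mu(\xi,\eta)=\frac{i(\xi-\eta)\phi_+(\xi/q)\phi_+(\eta/q)}{e^{-\eta^2}-e^{-\xi^2}}
=\frac{i\,\phi_+(\xi/q)\phi_+(\eta/q)}{(\xi+\eta)\int_0^1e^{-\theta\xi^2-(1-\theta)\eta^2}d\theta}.
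$$
For $0<q\le K$ the functions $q\mu(q\xi,q\eta)$ are supported in $[1/2,2]^2$, and each of their derivatives is bounded uniformly in $q$. With the notation $\langle s\rangle=1+\abs s$ this gives
$$
\abs{N'(r)}\le Cq\iint\langle q(r-t)\rangle^{-4}\langle q(r-t')\rangle^{-4}\abs{\mathcal E(t,t')}\,dtdt'.
$$
Consequently,
$$
\sup N\le\int\abs{N'}\le C\iint\langle q(t-t')\rangle^{-4}\abs{\mathcal E(t,t')}\,dtdt'.
$$
Insert~\eqref{wronskian}, and bound the product of the two values of $\psi$ by the sum of their squares. We obtain $4\sup N\le\int w\psi^2$, where $w$ is independent of $\psi$ and
$$
\int w=C\int\langle q(t-t')\rangle^{-4}\gamma(t-s)\gamma(t'-s')\Gamma'(x'-y')\abs{G(z)-G(z')}.
$$
The last integral is taken over all of $t,t',s,s',x',y'$.

Split it into the regions $2^{j-1}\le 1+q(\abs{t-s'}+\abs{s-t'})<2^j$, where $j\ge 1$. In the $j$th region $\abs{z-z'}_\delta\le\varepsilon_j:=2^j/(qD_a)$, and also $2^j\le C\langle q(t-t')\rangle\langle t-s\rangle\langle t'-s'\rangle$. By Corollary~\ref{c:osc} the integrand there is at most
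$$
C4^{-j}\langle q(t-t')\rangle^{-2}e^{-((t-s)^2+(t'-s')^2+\abs{x'-y'}^2)/8}\big(O_{\varepsilon_j}(z)+O_{\varepsilon_j}(z')\big).
$$
In the term with $z$ we integrate first over $s',t'$, and in the term with $z'$ first over $s,t$. Each time this produces a factor $C/q$, and leaves the integral in Corollary~\ref{c:osc}. Thus $\int w\le C\sum_j4^{-j}q^{-1}\varepsilon_j\ell D\le C\ell D/(q^2D_a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:potential}: dimension at least four}
\label{s:four}
For a linear map $T$ from $W$ to bounded functions on $\R^n$, put
$$
\pi(T)^2=\inf\Big\{\int w:\ w\ge 0,\ \norm{T\psi}_\infty^2\le\int w\psi^2\text{ for all }\psi\in W\Big\}.
$$
This is a version of the $2$-summing norm, and the following two properties are classical, cf.~\cite{GG,Li}:
\begin{equation}
\label{summing}
\pi\Big(\sum T_i\Big)\le\sum\pi(T_i),\qquad m\le\pi(\mathrm{id})^2.
\end{equation}
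For the first, suppose that $w_i$ is admissible for $T_i$ and $\int w_i=s_i^2>0$. By the Cauchy--Schwarz inequality $(\sum s_i)\sum w_i/s_i$ is admissible for $\sum T_i$. For the second, let $w$ be admissible for the identity, and let $(u_i)$ be a basis of $W$ that is orthonormal in $L^2(w\,dx)$. Then $\sum u_i^2\le 1$ everywhere, and so $m=\int w\sum u_i^2\le\int w$.

Define integers $d_1\ge\ldots\ge d_n\ge 0$ by $8^{d_a}\le D_a<8^{d_a+1}$. For $j\in\mathbb Z$ set
$$
q_{a,j}=K\ell_a^{-1}2^{-(d_a-j)_+},\qquad\beta_j=D\,2^{-3j-\sum_b(d_b-j)_+},
$$
and let $S_j$ be the Fourier multiplier with symbol $\prod_a\chi(\xi_a/q_{a,j})$. Changing one factor at a time, we write
\begin{equation}
\label{telescope}
S_j-S_{j-1}=\sum_{a:\,d_a\ge j}T_{j,a}.
\end{equation}
Here $T_{j,a}$ is the composition of $\Pi_{a,q_{a,j}}$ with a multiplier in the remaining variables, whose symbol is bounded by $1$ and supported where $\abs{\xi_b}\le 2q_{b,j}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
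\begin{equation}
\label{bernstein}
\sup_{x_a=t}\abs{T_{j,a}\psi}^2\le C\prod_{b\ne a}q_{b,j}\int_{x_a=t}\abs{\Pi_{a,q_{a,j}}\psi}^2.
\end{equation}

We claim that $\norm\psi_\infty\le C\norm{S_{d_1}\psi}_\infty$ on $W$ if $K$ is large. The function $p(x,\cdot)$ is unimodal on every line, so~\eqref{decay} gives
$$
\norm{p(x,\cdot+he_a)-p(x,\cdot)}_1\le 2\abs h\int\sup_{y_a}p(x,y)\,dy'\le C\abs h/\ell_a.
$$
Since $q_{a,d_1}=K/\ell_a$, it follows that $\norm{(1-S_{d_1})p(x,\cdot)}_1\le C/K$, with $C$ independent of $K$. Also $\norm{p(x,\cdot)}_1\le C$. By~\eqref{eigen} we get $\norm\psi_\infty\le C\norm{S_{d_1}\psi}_\infty+(C/K)\norm\psi_\infty$, and the claim follows.

Now we estimate the pieces. If $1\le j\le d_a$, then $\ell_a=1$, $q_{a,j}\le K$ and $q_{a,j}^3D_a\ge 8^j$. By~\eqref{bernstein} and Lemma~\ref{l:flux},
$$
\pi(T_{j,a})^2\le C\,\frac{\ell D\prod_bq_{b,j}}{q_{a,j}^3D_a}\le C\beta_j.
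$$
Further, $\norm{S_0\psi}_\infty^2\le C\prod_bq_{b,0}\norm\psi_2^2$, and $\norm\psi_2^2\le e\iint p(x,y)\psi(x)^2dxdy$ by~\eqref{eigen}. Since $\iint p\le C\ell D$, this gives $\pi(S_0)^2\le C\beta_0$. Combining these estimates with~\eqref{summing} and~\eqref{telescope}, we obtain in every dimension
\begin{equation}
\label{sum}
\sqrt m\le C\sum_{j\ge 0}\sqrt{\beta_j}.
\end{equation}

Let $\bar d$ be the mean of the numbers $d_b$, so that $8^{\bar d}\asymp D^{1/n}$. Since $\sum_b(d_b-j)_+\ge n(\bar d-j)_+$, for $n\ge 4$ we have
$$
\beta_j\le CD^{1-1/n}\,2^{-3(j-\bar d)-n(\bar d-j)_+}\le CD^{1-1/n}\,2^{-\abs{j-\bar d}}.
$$
Now~\eqref{sum} gives $m\le CD^{1-1/n}$.\qed

\subsection{Proof of Theorem~\ref{t:potential}: dimension three}
\label{s:three}
For $n=3$ we have $3j+\sum_b(d_b-j)_+=\sum_b\max\{d_b,j\}$, and hence
\begin{equation}
\label{beta3}
\beta_j\le CD^{2/3}2^{-(j-d_3)_+}\qquad\text{for all }j\in\mathbb Z.
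\end{equation}
If $\delta_3<16$, then $d_3\le 1$ and the theorem follows from~\eqref{sum}. We therefore assume that $\delta_3\ge 16$, so that $\ell=1$ and $D_a=\delta_a$. In this case the terms with $j<d_3$ would cost a logarithm, and we remove them by a virial argument. We use the standard identity
\begin{equation}
\label{ims}
\int\big(\abs{\nabla(\zeta\psi_j)}^2+V\zeta^2\psi_j^2\big)=\int\big(\nu_j\zeta^2+\abs{\nabla\zeta}^2\big)\psi_j^2,
\end{equation}
valid for bounded Lipschitz functions $\zeta$.

\smallskip
\noindent
{\it Step 1: $V\le C$ on $\{\abs x_\delta\le 1/2\}$, and $V\ge-C$ on $\R^3$.}
Let $\abs{x_0}_\delta\le 1/2$ and $0<\Lambda<V(x_0)$. By convexity, $V>\Lambda$ on a half-space $\{(x-x_0)\cdot\theta\ge 0\}$, where $\abs\theta=1$. Put $\zeta=\min\{1,((x-x_0)\cdot\theta)_+\}$. Since $\delta_3\ge 16$, we have $\zeta=1$ on a fixed proportion of $\{\abs x_\delta<1\}$, and so $\int\zeta^2\rho\ge cD$. By~\eqref{ims},
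$$
\Lambda\int\zeta^2\rho\le\sum_j(\nu_j+1)e^{-\nu_j}\le CZ(1/2)\le CD.
$$
Thus $\Lambda\le C$. In particular $V\le C$ on the unit ball. For any $x$ we then have $V\le V(x)/2+C$ on the ball of radius $1/2$ about $x/2$, and the variational principle gives $0=\nu_0\le V(x)/2+C$.

It follows that $\norm{\nabla\psi}_2\le C\norm\psi_2$ on $W$. By~\eqref{eigen} and~\eqref{decay} we also have
\begin{equation}
\label{moment}
\norm{\,\abs x_\delta\,\psi}_2\le C\norm\psi_2,
\end{equation}
and then~\eqref{ims} shows that $\abs x\nabla\psi\in L^2$.

\smallskip
\noindent
{\it Step 2: virial inequalities.}
Let $\psi\in W$ with $\norm\psi_2=1$. Let $z\in\R^3$, and let $\zeta:\R\to\R$ be bounded together with all its derivatives. Suppose that $V(z+\zeta(t)e_a)\le\Lambda$ for all $t$. For small $s>0$ put
$$
F_s(x)=(1-s)x+s\big(z+\zeta(x_a)e_a\big),\qquad\psi_s\circ F_s=(\det F_s')^{-1/2}\psi.
$$
Then $\norm{\psi_s}_2=1$ and $\norm{\psi_s-\psi}_2=O(s)$. By convexity, $\int V\psi_s^2\le(1-s)\int V\psi^2+s\Lambda$. A change of variables gives
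$$
\norm{\nabla\psi_s}_2^2=(1+2s)\norm{\nabla\psi}_2^2-s\int\big(2\zeta'(\partial_a\psi)^2+\zeta''\psi\,\partial_a\psi\big)+O(s^2).
$$
The quadratic form $Q$ of $H-1$ satisfies $Q(\psi_s)=Q(\psi_s-\psi)\ge-\norm{\psi_s-\psi}_2^2$, because $(H-1)\psi=0$ and $H\ge 0$. Divide by $s$, let $s\to 0$, and use $\int V\psi^2=1-\norm{\nabla\psi}_2^2$. This yields
$$
\int\big(2\zeta'(\partial_a\psi)^2+\zeta''\psi\,\partial_a\psi\big)\le 3\norm{\nabla\psi}_2^2-1+\Lambda.
$$
First take $\zeta=0$ and a point $z$ with $V(z)\le\nu_0=0$. We get
\begin{equation}
\label{virial}
\int(1-V)\psi^2=\norm{\nabla\psi}_2^2\ge 1/3.
\end{equation}
Next take $z=0$ and $\zeta=\frac14D_a\arctan((x_a-t)/L)$, where $t\in\R$ and $L>0$. By Step~1 we may take $\Lambda=C$, and $\abs{\zeta''}\le\zeta'/L$. With $\omega_t=(1+(x_a-t)^2/L^2)^{-1}$ we obtain, for all $\psi\in W$,
\begin{equation}
\label{morawetz}
\int\omega_t(\partial_a\psi)^2\le\frac{CL}{D_a}\norm\psi_2^2+\frac1{L^2}\int\omega_t\psi^2.
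\end{equation}

\smallskip
\noindent
{\it Step 3: eigenfunctions do not vary slowly.}
We claim that there is $\varepsilon>0$, depending on nothing, with the following property. If $\psi\in W$ has unit norm and $v\in H^1(\R^3)$ satisfies $\norm v_2\le 1$ and $\norm{\nabla v}_2\le\varepsilon$, then $\norm{\psi-v}_2\ge\varepsilon$.

Let $U$ be the interior of $\{V<1\}$. For $\eta>0$ put $\zeta=\min\{1,\dist(\cdot,U^c)/\eta\}$ and $\Sigma=\{0<\zeta<1\}$. A line crosses the boundary of a convex set transversally at most twice. Applying this to lines parallel to the axes, we bound the integral of $u^2$ over any such boundary by $C\norm u_2\norm{\nabla u}_2$. The superlevel sets of $\zeta$ are convex, so the coarea formula gives
$$
\int_\Sigma u^2\le C\eta\norm u_2\norm{\nabla u}_2\qquad\text{for }u\in H^1(\R^3).
$$
By~\eqref{virial} and Step~1 we can now fix an absolute constant $\eta$ such that $\int\zeta(1-V)\psi^2\ge 1/4$. Testing the eigenvalue equation with $\zeta v$, we get
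$$
\int\zeta(1-V)\psi v=\int\nabla\psi\cdot\nabla(\zeta v)\le C\big(\varepsilon+\sqrt{\varepsilon/\eta}\big).
$$
Hence $1/4\le C\norm{\psi-v}_2+C\sqrt\varepsilon$ for $\varepsilon\le 1$, and the claim follows.

Enlarge $K$ so that $\norm{\psi-S_{d_1}\psi}_2\le\norm{\nabla\psi}_2/K\le\varepsilon/4$. Put $j_0=d_3-N$, where the constant integer $N$ is so large that $\norm{\nabla S_{j_0}\psi}_2\le 4K2^{-N}\le\varepsilon$. The claim then gives $\norm{(S_{d_1}-S_{j_0})\psi}_2\ge 3\varepsilon/4$. For $j\ge j_0$ we have $q_{b,j}D_b\ge c$, so the convolution kernel $\kappa_j$ of $S_j$ satisfies $\int(1+\abs y_\delta)\abs{\kappa_j(y)}dy\le C$. By~\eqref{moment}, $\norm{\,\abs x_\delta S_j\psi}_2\le C$. Thus for $E=\{\abs x_\delta\le R\}$, with a large constant $R$,
\begin{equation}
\label{band}
\norm{\one_E(S_{d_1}-S_{j_0})\psi}_2\ge\tfrac12\varepsilon\norm\psi_2\qquad\text{for all }\psi\in W.
\end{equation}

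\smallskip
\noindent
{\it Step 4: a trace estimate.}
Let $j\le d_a$, and write $T=T_{j,a}$ and $q=q_{a,j}$. We show that an orthonormal basis $(u_i)$ of $W$ satisfies
\begin{equation}
\label{hs}
\sum_i\norm{\one_ETu_i}_2^2\le C\sqrt{m\beta_j}.
\end{equation}
The left-hand side is at most $m$, so we may assume that $m\ge\beta_j$. Define $L$ by $qL=\sqrt{m/\beta_j}\ge 1$. The function $\Pi_{a,q}\psi$ is the convolution in $x_a$ of $\partial_a\psi$ with $\kappa(q\,\cdot)$, where $\hat\kappa(\xi)=\phi(\xi)/(i\xi)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{slice}
\int_{x_a=t}\abs{T\psi}^2\le\int_{x_a=t}\abs{\Pi_{a,q}\psi}^2\le\frac Cq\int\omega_t(\partial_a\psi)^2.
\end{equation}
The functions $\sum\abs{Tu_i}^2$ and $\sum u_i^2$ do not depend on the basis. For a fixed $t$, choose a basis that diagonalises the form $\int\omega_t\psi^2$, and let $I$ be the set of indices with $L^{-2}\int\omega_tu_i^2\le L/D_a$. On the span of these vectors the right-hand side of~\eqref{morawetz} is at most $CLD_a^{-1}\norm\psi_2^2$. So~\eqref{bernstein} and~\eqref{slice} give, at every point with $x_a=t$,
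$$
\sum_{i\in I}\abs{Tu_i}^2\le\frac{CL\prod_bq_{b,j}}{q^2D_a}\le\frac{CqL\,\beta_j}D.
$$
For the other indices, \eqref{morawetz} and~\eqref{slice} give
$$
\sum_{i\notin I}\int_{x_a=t}\abs{Tu_i}^2\le\frac C{qL^2}\int\omega_t\sum_iu_i^2.
$$
Integrate the first bound over the slice of $E$, add the second, and integrate in $t$. Since $\abs E\le CD$ and $\int\omega_tdt=\pi L$, the result is at most $CqL\beta_j+Cm/(qL)$. This proves~\eqref{hs}.

Finally, we combine~\eqref{band}, \eqref{telescope}, \eqref{hs} and~\eqref{beta3}, using the triangle inequality for the Hilbert--Schmidt norm:
$$
\sqrt m\le C\sum_{j>j_0}(m\beta_j)^{1/4}\le C(mD^{2/3})^{1/4}.
$$
Hence $m\le CD^{2/3}$.\qed

\subsection{Proof of Theorem~\ref{t:plane}: planar domains}
Rescale so that $w=\pi$, and write $\lambda=\nu_k(\Omega)$. Choose coordinates $(t,y)$ with $\Omega\subset\R\times(0,\pi)$. The set $\bar\Omega-\bar\Omega$ contains the closed disc of radius $\pi$, so $\bar\Omega$ contains a vertical segment of length $\pi$. Placing it at $t=0$, we have
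$$
\Omega=\{(t,y):0<y<\pi,\ -\tau_-(y)<t<\tau_+(y)\},
$$
where the functions $\tau_\pm\ge 0$ are concave. We may assume that $\tau_+>0$ on $(0,\pi)$. Let $J=K_0\sqrt\lambda$, where $K_0\ge 4$ is an absolute constant chosen below. Denote by $\mathcal F$ the closed span in $L^2(0,\pi)$ of the functions $\sin jy$ with $j>J$, and define $B$ on $\mathcal F$ by $B\sin jy=\sqrt{j^2-\lambda}\,\sin jy$.

\smallskip
\noindent
{\it Step 1: a weighted inequality.}
We show that for any concave $\Theta\ge 0$ on $(0,\pi)$ and any trigonometric polynomial $u\in\mathcal F$,
\begin{equation}
\label{weighted}
\int_0^\pi\Theta u^2\le CJ^{-2}\int_0^\pi\Theta(Bu)^2,
\end{equation}
with $C$ independent of $K_0$. Let $\mathcal M_s$ be the operator that multiplies $\sin jy$ by $\sin(js)/(js)$. For $0<s<\pi$ it is given by
$$
\mathcal M_su(y)=\frac1{2s}\int_{I(y)}u,\qquad I(y)=\{z:\abs{y-z}<s<y+z<2\pi-s\}.
$$
The interval $I(y)$ has half-length $l\le\min\{s,y,\pi-y\}$, and its midpoint $z_0$ satisfies $\abs{z_0-y}\le s-l$. Since $\Theta$ is concave and non-negative, $\mathcal M_s\Theta(y)\le(l/s)\Theta(z_0)\le\Theta(y)$. The kernel of $\mathcal M_s$ is symmetric, and $(\mathcal M_su)^2\le\mathcal M_s(u^2)$. So $\mathcal M_s$ is a contraction of $L^2(\Theta\,dy)$. The same follows for all real $s$, because $s\mathcal M_s$ is odd and $2\pi$-periodic in $s$.

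Put $F(\xi)=(1-\chi(2\xi/J))\,\xi(\xi^2-\lambda)^{-1/2}$. The functions $JF'(J\xi)$ are bounded in $H^1(\R)$ uniformly in $K_0\ge 4$, so $\norm{\widehat{F'}}_1\le C/J$. For $j>J$ we have
$$
(j^2-\lambda)^{-1/2}=\frac{F(j)}j=\frac1{2\pi}\int\widehat{F'}(s)\,\frac{\sin js}{js}\,ds.
$$
This expresses $B^{-1}$ through the contractions $\mathcal M_s$, and proves~\eqref{weighted}. We fix $K_0$ so that the constant $CJ^{-2}$ there is at most $1/(2\lambda)$.

\smallskip
\noindent
{\it Step 2: decaying solutions in the half-strip.}
Let $\tau=\tau_+$ and $\Theta(t,y)=\min\{t,\tau(y)\}$. For a trigonometric polynomial $u\in\mathcal F$ put $h=e^{-tB}u$. Then $\Delta h+\lambda h=0$ in $(0,\infty)\times(0,\pi)$. Let $R(y)=\int_{\tau(y)}^\infty h^2dt$. Integration by parts over the half-strip gives
\begin{align*}
\iint\Theta\,\partial_t^2(h^2)&=\norm u_2^2-\int_0^\pi h(\tau(y),y)^2dy,\\
\iint\Theta\,\partial_y^2(h^2)&=-\int_0^\pi\tau'R'\,dy-\int_0^\pi\tau'^2h(\tau(y),y)^2dy.
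\end{align*}
By the concavity of $\tau$ we have $\int\tau'R'\ge 0$. There are no boundary terms at $y=0,\pi$, since $h^2$ and $R$ vanish there to second order, while $\abs{\tau'}\min\{y,\pi-y\}$ is bounded. Now $\Delta(h^2)\ge 2(\partial_th)^2-2\lambda h^2$ and $\partial_th=-Bh$. Applying~\eqref{weighted} for each $t$, we obtain
\begin{equation}
\label{carleson}
\int_0^\pi(1+\tau'^2)\,h(\tau(y),y)^2dy\le\norm u_2^2-\iint\Theta(\partial_th)^2.
\end{equation}

\smallskip
\noindent
{\it Step 3: Cauchy data on the segment.}
Since $\Omega$ is convex, its Dirichlet eigenfunctions lie in $H^2(\Omega)$, see~\cite[Theorem~3.2.1.2]{Gr}. So an eigenfunction $\psi$ has traces $f=\psi(0,\cdot)\in H^1_0(0,\pi)$ and $g=\partial_t\psi(0,\cdot)\in L^2(0,\pi)$. Suppose that $m_k>2J$. Then there is an eigenfunction $\psi\ne 0$ with eigenvalue $\lambda$ such that $f,g\in\mathcal F$.

Let $\sigma(y)$ be the outward normal derivative of $\psi$ at $(\tau(y),y)$. The vector field $2\partial_t\psi\,\nabla\psi-(\abs{\nabla\psi}^2-\lambda\psi^2)\partial_t$ is divergence free. Integrating over $\Omega\cap\{t>0\}$, we get Rellich's identity
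$$
\norm\sigma_2^2=\int_0^\pi(g^2-f'^2+\lambda f^2)\,dy=\norm g_2^2-\norm{Bf}_2^2=:P.
$$
Green's formula for $\psi$ and $h$ on the same region reads
$$
\langle u,g+Bf\rangle=\int_0^\pi h(\tau(y),y)\,\sigma(y)\sqrt{1+\tau'^2}\,dy.
$$
By the Cauchy--Schwarz inequality and~\eqref{carleson},
\begin{equation}
\label{cauchy}
\langle u,g+Bf\rangle^2\le P\Big(\norm u_2^2-\iint\Theta(\partial_th)^2\Big).
\end{equation}
Hence $\norm{g+Bf}_2^2\le P$. The same argument in $\{t<0\}$ gives $\norm{g-Bf}_2^2\le P$; if $\tau_-\equiv 0$, this is trivial because then $f=0$. Adding the two inequalities, we get $\norm g_2^2+\norm{Bf}_2^2\le P$. So $f=0$ and $P=\norm g_2^2$.

Now let $u$ in~\eqref{cauchy} run through the partial Fourier sums of $g$. If $g\ne 0$, Fatou's lemma gives $\iint\Theta(Be^{-tB}g)^2=0$, which is impossible as $\Theta>0$. Thus $f=g=0$, and $\psi=0$ by unique continuation. This contradiction shows that $m_k\le 2K_0\sqrt\lambda$.\qed

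\section{Lower multiplicity bounds}
\label{lower}

\subsection{Proof of Theorem~\ref{t:ricci}: the metrics}
Let $N=n-4\ge 65$, and let $q\ge 16$ be an even integer. The lens space $L_q=S^3/\mathbb Z_q$ is a circle bundle over the unit sphere $S^2$. Let $\theta$ be its $SU(2)$-invariant connection form, with period $2\pi$ along the fibres. Then $d\theta$ is $q/2$ times the area form. Put
$$
h=q^{-1/4},\qquad\varepsilon=h^2,\qquad\sigma=(8q)^{-2},
$$
and for $0\le r\le\pi/2$ put
$$
u=(\sin^2r+\varepsilon^2\cos^2r)^{1/2},\qquad v=(\cos^2r+\sigma^2\sin^2r)^{1/2}.
$$
On $(0,\pi/2)\times S^N\times L_q$ consider the metric $g=dr^2+f^2g_{S^N}+a^2g_{S^2}+b^2\theta^2$, where
$$
f=\sqrt{\varepsilon/u}\,\sin r,\qquad a=\frac1{4u},\qquad b=\frac\beta{u^3},\qquad\beta=\sqrt{\sigma/v}\,\cos r.
$$
At $r=0$ the function $f$ is odd with $f'=1$, and $a,b$ are even. At $r=\pi/2$ the function $b$ is odd with $b'=-1$, and $f,a$ are even. So $g$ extends smoothly to the closed manifold $M$ obtained by collapsing $S^N$ at $r=0$ and the circles at $r=\pi/2$. This manifold is the sphere bundle of the sum of a complex line bundle of degree $\pm q$ over $S^2$ and a trivial bundle of rank $N+1$. As $q$ is even, the sum is trivial, and $M\cong S^2\times S^{n-2}$.

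Introduce the functions
$$
y=1-\frac{\varepsilon^2}{u^2},\qquad Q=\frac y{\sin^2r}=\frac{1-\varepsilon^2}{u^2},\qquad U=\frac{u'}u,\qquad\varphi=\frac{f'}f,\qquad T=-\frac{\beta'}\beta.
$$
Then $0\le y\le 1$ and $Q\ge 3/4$. We have $U=y\cot r$, $y'=2y(1-y)\cot r$ and $\varphi=(1-y/2)\cot r$. Differentiating once more,
$$
-\frac{f''}f=1-\frac y2+\Big(y(1-y)+\frac y2\Big(1-\frac y2\Big)\Big)\cot^2r\ge\frac Q4,\qquad U'\ge-Q.
$$
The function $\beta$ is obtained from $f$ by replacing $(r,\varepsilon)$ with $(\pi/2-r,\sigma)$. Hence $\beta''\le 0$ and $\frac12\tan r\le T\le\tan r$. Since $U^2\le U\cot r=Q\cos^2r$ and $U\tan r=Q\sin^2r\le 1$, we get
$$
\frac{a''}a=U^2-U'\le 2Q,\qquad\frac{b''}b=\frac{\beta''}\beta+6TU+9U^2-3U'\le 12Q.
$$
The quantity $F=qb/(2a^2)=\cos r/(u\sqrt v)$ satisfies $F^2/2\le 1/(2u^2)\le Q$.

By symmetry the Ricci tensor is diagonal with respect to the four summands of $g$. The standard formulae for its eigenvalues give
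\begin{align*}
\Ric_r&=-N\frac{f''}f-2\frac{a''}a-\frac{b''}b\ge\Big(\frac N4-16\Big)Q,\\
\Ric_{S^N}&=-\frac{f''}f+(N-1)\frac{1-f'^2}{f^2}+\varphi(5U+T)\ge\frac Q4,\\
\Ric_\theta&=\frac{F^2}2-\frac{b''}b+(T+3U)(N\varphi-2U)\ge\Big(\frac N4-13\Big)Q,\\
\Ric_{S^2}&=\frac1{a^2}-\frac{F^2}2+U'+U(N\varphi-5U-T)\ge 16u^2-3Q+\Big(\frac N2-5\Big)Q\cos^2r.
\end{align*}
In the second line we used $0\le f'\le 1$. In the third we used $N\varphi-2U\ge(N/2-2)\cot r$ and $(T+3U)\cot r\ge\frac12+3Q\cos^2r\ge Q/2$. The last expression is at least $Q$ if $\cos^2r\ge 1/2$. Otherwise $u^2\ge 1/2$ and $Q\le 2$, and it is at least $2$. All four eigenvalues are thus bounded below by a positive constant, and by continuity $\Ric>0$ on $M$.

\subsection{Proof of Theorem~\ref{t:ricci}: the spectrum}
For $r\ge h$ we have $u\asymp r$, and therefore
$$
f\le h,\qquad a\asymp 1/r,\qquad b\le Ch^4/r^3\le Ch.
$$
For $h\le r\le 2h$ we have $b\asymp h$, and the volume density $f^Na^2b$ varies there by a bounded factor.

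A non-zero homogeneous holomorphic polynomial $Y$ of degree $q$ on $\mathbb C^2$ descends to $L_q$. It is an eigenfunction for the metric $a^2g_{S^2}+b^2\theta^2$, with eigenvalue $q/(2a^2)+1/b^2$. For $h\le r\le 2h$ this eigenvalue is at most $Ch^{-2}$. So if $\zeta$ is a fixed bump function supported in $(1,2)$, the function $\zeta(r/h)Y$ has Rayleigh quotient at most $Ch^{-2}$ on $M$.

The group $SU(2)$ acts on $M$ by isometries, and $\zeta(r/h)Y$ lies in the isotypic component of its irreducible representation of dimension $q+1$. The Laplacian preserves this component. Its lowest eigenvalue $\lambda$ there satisfies $\lambda\le Ch^{-2}$ and has multiplicity at least $q+1$.

It remains to estimate the index of $\lambda$. For an integer $1\le j\le\pi/(2h)$, the hypersurface $\{r=jh\}$ is covered by $C(1+a^2/h^2)\le C(1+q/j^2)$ balls of radius $h$. Every point of $M$ is within distance $h$ of one of these hypersurfaces. Summing over $j$, we cover $M$ by $Cq$ balls of radius $2h$.

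By~\cite[Section~3.1]{HKP}, when $\Ric\ge 0$ the number of eigenvalues below $c\varrho^{-2}$ is at most the cardinality of a maximal family of disjoint balls of radius $\varrho/2$. Take $\varrho$ to be a fixed multiple of $h$, so small that $c\varrho^{-2}>\lambda$. By the Bishop--Gromov inequality, each ball of radius $2h$ contains at most $C$ centres of such a family. Hence at most $Cq$ eigenvalues do not exceed $\lambda$.

If $k$ is the largest index with $\lambda_k(g)=\lambda$, then $q\le k\le Cq$ and $m_k(g)\ge q+1\ge ck$. Letting $q\to\infty$ completes the proof.\qed

\end{document}
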